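\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb}

\newcommand{\for}{\operatorname{For}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newenvironment{proof}[1][Proof]{\begin{trivlist}\item{\bf{#1.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{On intervals in the poset of forests of a matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Chapoton's poset of forests and his factorization theorem are
  extended from complete graphs to matroids. We find the minor-closed
  classes for which the characteristic polynomials of all intervals
  have integer roots, or real roots, and prove log-concavity for every
  matroid.
\end{abstract}

\setcounter{section}{-1}

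\section{Introduction}

This article is concerned with the range of validity of a theorem of
Chapoton \cite{Ch}. In the poset $\for(I)$ of forests of binary trees
with leaf set $I$, every interval has a characteristic polynomial
whose roots are positive integers, the exponents of the interval. We
show that $\for(I)$ is the case of the complete graph in a
construction that applies to any loopless matroid $M$.

A \textit{forest} of $M$ is a partition of a flat of some rank $k$
into $k$ nonempty sets, its \textit{colors}, such that elements of
pairwise different colors are always independent. Forests are ordered
by restriction and form a poset $\for(M)$. A forest is
\textit{standard} if its colors can be listed so that, for each $i$,
the union of the first $i$ is a flat. Thus every complete flag of
flats gives a standard forest.

Let $F\leq F'$, and let $X$ be the flat partitioned by $F$. A color
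$v$ of $F'$ is \textit{unmarked} if it is disjoint from $X$. Its
\textit{exponent} $e(v)$ is then the number of distinct flats
$\cl(X\cup\{x\})$ with $x\in v$.

\begin{theo}
  \label{mainA}
  Let $M$ be a loopless matroid and $F\leq F'$ in $\for(M)$. If $F'$
  is standard, the characteristic polynomial of $[F,F']$ is
  \begin{equation}
    \label{formula}
    \prod_{v\ \mathrm{unmarked}}\big(y-e(v)\big).
  \end{equation}
  This formula holds for all intervals of $\for(M)$ if and only if $M$
  is binary.
\end{theo}

For instance, cut a connected simple graph into two connected pieces,
and repeat in each piece until only single vertices remain. The cuts
are the colors of a maximal forest, and their sizes are the roots for
the interval below it. Complete graphs give the theorem of \cite{Ch}.
For a flag of modular flats, the interval is the whole lattice of
flats, and one gets Stanley's theorem on supersolvable geometric
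lattices \cite{St72}.

The roots may remain integers when (\ref{formula}) fails. The exact
limit is given by seven simple matroids of rank $3$ on
$\{1,\dots,6\}$, listed here with their lines of more than two points:
\[
\begin{array}{c|c|c|c|c||c|c}
  U_{3,6} & P_6 & Q_6 & R_6 & \mathcal W^3 & N_1 & N_2\\ \hline
  \text{none} & 123 & 123,\,345 & 123,\,456 & 123,\,345,\,561
  & 1234 & 1234,\,156
\end{array}
\]

\begin{theo}
  \label{mainB}
  Let $\mathcal M$ be a minor-closed class of matroids. Consider the
  characteristic polynomials of all intervals of $\for(M)$, for all
  loopless $M\in\mathcal M$.
  \begin{enumerate}
  \item They all have only real roots if and only if $\mathcal M$
    contains none of $U_{3,6}$, $P_6$, $Q_6$, $R_6$, $\mathcal W^3$.
  \item They all have only integer roots if and only if $\mathcal M$
    contains none of the seven matroids above.
  \end{enumerate}
\end{theo}

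For an arbitrary matroid, the characteristic polynomial still splits
into linear factors if the roots are taken in a Chow ring (Theorem
\ref{chow}). This has the following consequence.

\begin{theo}
  \label{mainC}
  Let $M$ be any loopless matroid, and write the characteristic
  polynomial of an interval of length $d$ in $\for(M)$ as
  $\sum_k(-1)^kw_ky^{d-k}$. Then all $w_k$ are positive and
  \[
    w_k^2\geq\Big(1+\frac1k\Big)w_{k-1}w_{k+1}\qquad(0<k<d).
  \]
  No larger constant depending only on $k$ is possible.
\end{theo}

The closest earlier work is that of Biagioli and Chapoton \cite{BC}.
They proved that the intervals of $\for(I)$ are supersolvable
LL-lattices, and recovered the factorization from a theorem of Blass
and Sagan \cite{BlS}. That method does not give Theorem \ref{mainA},
because the intervals need not be lattices, even for the graph
$K_{2,3}$. The first assertion of Theorem \ref{mainA} is akin to the
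factorization criteria of Terao \cite{Te}, Hallam and Sagan \cite{HS}
and Hallam \cite{Ha}, which also count transversals of a partition of
the atoms.

Maximal forests have been studied individually, under the name of
rank-preserving rainbow circuit-free colorings. They are all standard
for graphs \cite{HHJO}. B\'erczi and Schwarcz \cite{BS}, using a
theorem of Lucas, showed that they are all standard exactly when $M$
is binary. Their result underlies the second assertion of Theorem
\ref{mainA}, and is reproved below on the way to Theorem \ref{mainB}.
The proof of Theorem \ref{mainC} follows the method of Adiprasito, Huh
and Katz \cite{AHK}.

Our approach is to split the colors into blocks, the strong components
of a directed graph. Each block contributes one factor, and a large
block can always be contracted to a block of size three.

Section 1 sets up the posets and compares them with $\for(I)$. Blocks
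are introduced in Section 2. Theorems \ref{mainA}, \ref{mainB} and
\ref{mainC} are proved in Sections 3, 4 and 5 respectively.

\section{Definition of posets}

\subsection{Notations}

We follow \cite{Ox} for matroids and \cite{EC1} for posets. The
matroid $M$ is finite and loopless. \textit{Points} and \textit{lines}
are flats of rank $1$ and $2$. We often use that
\begin{equation}
  \label{basis}
  \cl(A)\cap\cl(B)=\cl(A\cap B)
  \quad\text{when $A\cup B$ is independent.}
\end{equation}

A forest $F$ is identified with the set of its colors. For
$K\subseteq F$, let $S(K)$ be the union of the colors in $K$. The flat
$S(F)$ is the \textit{support} of $F$, and $F$ is a \textit{tree} if
its support is the whole ground set. Every forest $F$ is a tree of
$M|S(F)$. The empty forest is denoted by $E$.

For $Z\subseteq S(F)$, let $c(Z)$ be the set of colors meeting $Z$. A
\textit{rainbow set} has at most one element of each color, and so is
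independent. In particular, parallel elements have the same color. A
\textit{transversal} of $Z$ is a maximal rainbow subset of $Z$, and a
transversal of $K\subseteq F$ is a transversal of $S(K)$.

The characteristic polynomial of an interval $[F,F']$ is
\[
  \sum_{F\leq G\leq F'}\mu(F,G)\,y^{|F'|-|G|}.
\]
It vanishes at $y=1$ when $F\neq F'$.

\subsection{Posets of forests}

Set $F\leq F'$ if $S(F)\subseteq S(F')$ and the colors of $F$ are the
nonempty sets $v\cap S(F)$ with $v\in F'$. This is a partial order
with minimum $E$.

Fix a forest $F$. Since transversals are independent, one has
$|c(Z)|\leq\rk Z$ for all $Z\subseteq S(F)$. A flat $Z\subseteq S(F)$
is \textit{tight} if $|c(Z)|=\rk Z$.

\begin{lemma}
  \label{tight}
  A tight flat is spanned by each of its transversals. Conversely, if
  $\sigma$ is rainbow, then $\cl(\sigma)$ is tight and
  $c(\cl(\sigma))=c(\sigma)$.
\end{lemma}
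\begin{proof}
  A transversal of a tight flat $Z$ is an independent set of size
  $\rk Z$. For the converse,
  $|\sigma|=|c(\sigma)|\leq|c(\cl(\sigma))|\leq\rk\sigma=|\sigma|$.
\end{proof}

\begin{prop}
  \label{lower}
  The map $G\mapsto S(G)$ identifies $[E,F]$ with the poset of tight
  flats of $F$. The poset $\for(M)$ is ranked by the number of colors,
  and its maximal elements are the trees.
\end{prop}
\begin{proof}
  The restriction of $F$ to a flat $Z\subseteq S(F)$ is a forest
  exactly when $Z$ is tight. This gives the first claim.

  If $Z\subset Z'$ are tight, extend a transversal of $Z$ to one of
  $Z'$, one element at a time. The successive closures are tight, so
  a covering relation adds exactly one color. If $F$ is not a tree,
  choose a flat $Y$ covering $S(F)$. Adding the color
  $Y\setminus S(F)$ gives a larger forest.
\end{proof}

\subsection{Relation to forests of binary trees}

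The elements of $\for(I)$ are the forests of rooted binary trees with
leaf set $I$. One has $F\leq F'$ when some continuous map from $F$ to
$F'$ fixes the leaves, respects the orientation towards the roots, is
injective on each tree, and sends inner vertices injectively to inner
vertices. The vertices in the image are called marked.

Let $K_I$ be the complete graph on $I$. To an inner vertex of
$F\in\for(I)$ whose two subtrees have leaf sets $L$ and $R$, attach
the set of edges of $K_I$ between $L$ and $R$. Let $\Phi(F)$ be the
collection of these sets.

\begin{prop}
  The map $\Phi$ is an isomorphism from $\for(I)$ to $\for(M(K_I))$.
  The exponents are those of \cite{Ch}.
\end{prop}
\begin{proof}
  By induction on subtrees, a transversal of $\Phi(F)$ consists of one
  spanning tree on the leaves of each tree of $F$. Hence $\Phi(F)$ is
  a forest of $M(K_I)$. The leaf sets of the subtrees of $F$ are read
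  from the colors, so $\Phi$ is injective.

  Conversely, the support of a forest of $M(K_I)$ is a disjoint union
  of cliques. A clique on $m$ vertices meets at most $m-1$ colors, and
  the total number of colors is the rank. Hence each clique carries a
  tree and no color meets two cliques. A tree of a clique is standard,
  by \cite{HHJO} or by Corollary \ref{binary} below. Its last color is
  the complement of a hyperplane, so it is the set of all edges across
  a bipartition. Surjectivity follows by induction.

  A map witnessing $F\leq F'$ sends the vertex where two leaves meet
  in $F$ to the vertex where they meet in $F'$. It is injective on
  inner vertices, so $\Phi(F)\leq\Phi(F')$.

  Assume now that $\Phi(F)\leq\Phi(F')$, and let $J$ be the leaf set
  of a tree of $F$. The paths from $J$ to the root in $F'$ form a
  subdivided binary tree. Its colors are those of $\Phi(F')$
  restricted to $K_J$, so by injectivity of $\Phi$ it is a subdivision
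  of the given tree of $F$. These embeddings define a map from $F$ to
  $F'$. It is injective on inner vertices, because distinct colors of
  $\Phi(F)$ lie in distinct colors of $\Phi(F')$.

  Finally, let $v$ be an unmarked vertex of $F'$ with leaf sets $L$
  and $R$. No tree of $F$ meets both, so $e(v)=d_1d_2$, where $d_1$
  and $d_2$ count the trees of $F$ meeting $L$ and $R$. Each $d_i$ is
  the number of leaves minus the number of marked vertices in the
  corresponding subtree, as in \cite{Ch}.
\end{proof}

\section{Properties of intervals}

\subsection{Reduction to trees}

Let $T$ be a tree of $M$ and $\sigma$ a rainbow set. Denote by
$T/\sigma$ the set of colors that do not meet $\sigma$. Its
transversals are bases of $M/\sigma$, so it is a tree of the loopless
minor
\[
  M_\sigma=(M/\sigma)\,|\,S(T/\sigma).
\]

\begin{prop}
  \label{reduction}
  Let $F\leq T$ and let $\sigma$ be a transversal of $F$. Then $[F,T]$
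  is isomorphic to the interval $[E,T/\sigma]$ of $\for(M_\sigma)$.
  The exponent of an unmarked color $v$ is the number of points of
  $M_\sigma$ contained in $v$.
\end{prop}
\begin{proof}
  Put $U=S(T/\sigma)$ and let $\rho$ range over the rainbow subsets of
  $U$. By Lemma \ref{tight}, the tight flats of $T$ containing $S(F)$
  are the sets $\cl(\sigma\cup\rho)$. The tight flats of $T/\sigma$
  are the sets $\cl(\sigma\cup\rho)\cap U$. Thus $Z\mapsto Z\cap U$
  and $Y\mapsto\cl(\sigma\cup Y)$ are inverse increasing bijections.
  Two elements $x,x'$ of $U$ are parallel in $M_\sigma$ exactly when
  $\cl(\sigma\cup\{x\})=\cl(\sigma\cup\{x'\})$.
\end{proof}

Every interval is therefore of the form $[E,T]$, for a tree $T$ of a
minor.

\subsection{Decomposition by blocks}

Let $T$ be a tree. A set $K\subseteq T$ is \textit{closed} if
$\rk S(K)=|K|$. In that case Lemma \ref{tight} shows that $S(K)$ is
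the closure of any transversal of $K$. So $T$ is standard if and only
if its colors have an ordering whose initial segments are all closed.

Choose a transversal $\tau=\{\tau_v: v\in T\}$, with $\tau_v\in v$,
and consider the hyperplanes $H_v=\cl(\tau\setminus\{\tau_v\})$. Let
$D_\tau$ be the directed graph on $T$ with an arc $u\to v$ when
$u\neq v$ and $u\not\subseteq H_v$.

\begin{lemma}
  A set $K$ is closed if and only if no arc of $D_\tau$ leaves $K$.
\end{lemma}
\begin{proof}
  The set $K$ is closed if and only if $S(K)$ lies in
  $\cl\{\tau_u:u\in K\}$. By (\ref{basis}), this flat is the
  intersection of the $H_v$ with $v\notin K$.
\end{proof}

Two colors are thus in the same strong component of $D_\tau$ exactly
when they belong to the same closed sets. These components do not
depend on $\tau$, and are called the \textit{blocks} of $T$. They can
be listed as $B_1,\dots,B_m$ so that each $B_1\cup\dots\cup B_i$ is
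closed. The tree is standard if and only if all blocks are singletons.

For $\sigma\subseteq\tau$, the directed graph of $T/\sigma$ with
respect to $\tau\setminus\sigma$ is the subgraph of $D_\tau$ induced
on $T/\sigma$. In particular, if $T$ is standard then so is
$T/\sigma$.

\subsection{Contraction of large blocks}

\begin{prop}
  \label{shrink}
  Let $j\in\{2,3\}$. If $T$ has a block with at least $j$ colors, then
  some $T/\sigma$ has exactly $j$ colors, and these form a single
  block.
\end{prop}
\begin{proof}
  It is enough to find $\tau$ and $j$ colors inducing a strongly
  connected subgraph of $D_\tau$. One then contracts the rest of
  $\tau$.

  Suppose first that no $D_\tau$ has a directed cycle of length at
  least $j$. Then $j=3$, and every arc inside the given block lies on
  a cycle of length $2$. The block is then a connected graph with all
  arcs doubled, and it contains a path on three colors.

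  Otherwise, choose $\tau$ and a cycle $v_1\to\dots\to v_k\to v_1$ of
  $D_\tau$ with $k\geq j$ as small as possible. Assume that $k>j$.
  Write $\tau_i$ and $H_i$ for $\tau_{v_i}$ and $H_{v_i}$, with
  indices modulo $k$, and pick $x_i\in v_i\setminus H_{i+1}$. By
  minimality there is no arc $v_i\to v_{i+2}$, so $x_i\in H_{i+2}$.

  Let $\tau'$ be obtained from $\tau$ by replacing $\tau_2$ with
  $x_2$, and let $H'_i$ be its hyperplanes. Then $H'_2=H_2$. For
  $i\neq2$, put $C_i=\cl(\tau\setminus\{\tau_2,\tau_i\})$. By
  (\ref{basis}),
  \[
    C_i=H_2\cap H_i=H_2\cap H'_i.
  \]
  If $x_2\in H_i$ then $H'_i=H_i$. If not, these are two distinct
  hyperplanes containing the corank two flat $C_i$, so
  $H_i\cap H'_i=C_i$. We now exhibit arcs of $D_{\tau'}$.
  \begin{enumerate}
  \item Since $x_2\notin H_3$, one has $H_3\cap H'_3\subseteq H_2$. As
    $x_1\in H_3\setminus H_2$, it follows that $x_1\notin H'_3$. This
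    gives $v_1\to v_3$.
  \item Let $3\leq i<k$. An arc $v_2\to v_{i+1}$ of $D_\tau$ would
    give a cycle of length $k-i+2$, which is at least $3$ and less
    than $k$. Hence $x_2\in H_{i+1}$ and $H'_{i+1}=H_{i+1}$. This
    gives $v_i\to v_{i+1}$.
  \item One has $x_k\in H_2\setminus H_1$ and
    $H_2\cap H'_1\subseteq H_1$, so $x_k\notin H'_1$. This gives
    $v_k\to v_1$.
  \end{enumerate}
  These arcs form a cycle of length $k-1\geq j$, a contradiction.
  Hence $k=j$, and the cycle provides the required colors.
\end{proof}

\begin{coro}[\cite{BS}]
  \label{binary}
  Every forest of a binary matroid is standard.
\end{coro}
\begin{proof}
  Otherwise some minor has a tree with two colors forming one block.
  Neither color is closed, so each contains two points. This gives a
  minor $U_{2,4}$, which is not binary.
\end{proof}

\section{Characteristic polynomials}

\subsection{A product formula}

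Fix a tree $T$. For a tight flat $Z$, let $\mu(Z)=\mu(\emptyset,Z)$ be
computed in the poset of tight flats. For $J\subseteq T$, put
\[
  \chi_J(y)=\sum_{Z\ \mathrm{tight},\ c(Z)\subseteq J}
  \mu(Z)\,y^{|J|-\rk Z}.
\]
Thus $\chi_T$ is the characteristic polynomial of $[E,T]$. The next
result is an analogue of Stanley's theorem on modular flats
\cite{St71}, with no modularity assumption on $S(K)$.

\begin{prop}
  \label{split}
  If $K$ is closed and $K\subseteq J\subseteq T$, then
  $\chi_J=\chi_K\,\chi_{J\setminus K}$.
\end{prop}
\begin{proof}
  Let $X$ range over the tight flats with $c(X)\subseteq K$, and $Y$
  over those with $c(Y)\cap K=\emptyset$. By Lemma \ref{tight}, the
  flat $X\vee Y=\cl(X\cup Y)$ is tight, with color set
  $c(X)\sqcup c(Y)$. It therefore suffices to prove that $\mu$ equals
  \[
    \nu(Z)=\sum_{X\vee Y=Z}\mu(X)\mu(Y).
  \]
  For a tight flat $W$, one has
  \[
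    \sum_{Z\subseteq W}\nu(Z)=
    \Big(\sum_{X\subseteq W}\mu(X)\Big)
    \Big(\sum_{Y\subseteq W}\mu(Y)\Big).
  \]
  Extend a transversal of $W$ to a transversal $\tau$ of $T$. Both $W$
  and $S(K)$ are spanned by subsets of $\tau$, so $W_1=W\cap S(K)$ is
  tight by (\ref{basis}). The first factor is the sum of $\mu$ over
  $[\emptyset,W_1]$, and vanishes unless $W_1=\emptyset$. If
  $W_1=\emptyset$, the second factor is the sum of $\mu$ over
  $[\emptyset,W]$, and vanishes unless $W=\emptyset$. As
  $\nu(\emptyset)=1$, the function $\nu$ satisfies the recursion
  defining $\mu$.
\end{proof}

Let $e(v)$ be the number of points in the color $v$. For two colors
$u\neq v$, put
\[
  \delta(u,v)=\sum_\ell(p_\ell-1)(q_\ell-1),
\]
where $\ell$ ranges over the lines meeting both colors, and contains
$p_\ell$ points of $u$ and $q_\ell$ points of $v$.

\begin{theo}
  \label{blocks}
  The polynomial $\chi_T$ is the product of the $\chi_B$ over the
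  blocks $B$ of $T$. Moreover
  \[
    \chi_{\{v\}}=y-e(v),\qquad
    \chi_{\{u,v\}}=(y-e(u))(y-e(v))-\delta(u,v).
  \]
\end{theo}
\begin{proof}
  For the product, apply Proposition \ref{split} to the chain of
  closed sets $B_1\cup\dots\cup B_i$. Every point is tight, which
  gives $\chi_{\{v\}}$. A line $\ell$ meeting $u$ and $v$ is tight and
  meets no other color, so
  \[
    \mu(\ell)=p_\ell+q_\ell-1=p_\ell q_\ell-(p_\ell-1)(q_\ell-1).
  \]
  It remains to observe that $\sum_\ell p_\ell q_\ell=e(u)e(v)$.
\end{proof}

\subsection{Standard trees}

The hypothesis of Theorem \ref{mainA} is necessary for each individual
tree, in the following sense.

\begin{theo}
  \label{criterion}
  For a tree $T$ of any matroid, the following are equivalent.
  \begin{enumerate}
  \item The tree $T$ is standard.
  \item Formula (\ref{formula}) holds for every subinterval of
    $[E,T]$.
  \item Every subinterval of length two has an exponent equal to $1$.
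  \end{enumerate}
\end{theo}
\begin{proof}
  Let $T$ be standard and $F\leq F'\leq T$. Intersecting the flag of
  $T$ with $S(F')$ shows that $F'$ is standard. Then so is
  $F'/\sigma$, for a transversal $\sigma$ of $F$. Proposition
  \ref{reduction} and Theorem \ref{blocks} give (\ref{formula}).

  The second condition implies the third, because $1$ is always a
  root.

  If $T$ is not standard, Proposition \ref{shrink} gives some
  $T/\sigma$ with two colors, each containing at least two points. The
  interval from $\cl(\sigma)$ to the top then violates the third
  condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
  The first assertion is Theorem \ref{criterion} for the tree $F'$ of
  $M|S(F')$. By Corollary \ref{binary}, it covers all intervals when
  $M$ is binary.

  If $M$ is not binary, it has a minor $U_{2,4}$ by Tutte's theorem
  \cite{Ox}. So there are flats $X\subset Y$ with $\rk Y=\rk X+2$ and
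  at least four flats $Z$ strictly between them. Let $F$ be a standard
  forest with support $X$. Divide $Y\setminus X$ into two colors, each
  a union of at least two of the sets $Z\setminus X$. Adding them to
  $F$ gives a forest $F'$. Both exponents of $[F,F']$ exceed $1$, so
  (\ref{formula}) fails at $y=1$.
\end{proof}

The shellability proved in \cite{BC} also extends to standard trees.
Order the colors along the flag, and label each covering relation by
the color it adds. In any subinterval, the labels of a maximal chain
are a permutation of the unmarked colors, and the first unmarked color
has exponent $1$. So there is exactly one increasing maximal chain,
and the labeling is an EL-labeling.

The lattice property does not extend. Take the graph $K_{2,3}$ with
parts $\{s,t\}$ and $\{1,2,3\}$, and the standard tree with colors
\[
  \{t2\},\quad\{t3\},\quad\{s2,s3\},\quad\{s1,t1\}.
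\]
The two $4$-cycles through the vertex $1$ are tight flats of rank $3$.
Their intersection $\{s1,t1\}$ is not tight. Hence the atoms $\{s1\}$
and $\{t1\}$ have no join. The characteristic polynomial is
$(y-1)^2(y-2)^2$.

\section{Excluded minors}

\subsection{Seven intervals}

\begin{lemma}
  \label{seven}
  Each of $U_{3,6}$, $P_6$, $Q_6$, $R_6$, $\mathcal W^3$ has a tree
  with characteristic polynomial $(y-1)(y^2-5y+7)$. Each of $N_1$,
  $N_2$ has a tree with characteristic polynomial $(y-1)(y^2-5y+5)$.
\end{lemma}
\begin{proof}
  In the first five cases, take the colors $12$, $34$, $56$. No line
  meets all three, so this is a tree. On each tight line one of
  $p_\ell,q_\ell$ is $1$, so $\mu(\ell)=p_\ell q_\ell$, and these
  numbers add up to $12$. Since $\chi_T(1)=0$, one gets
  $\chi_T=y^3-6y^2+12y-7$.

  In the last two cases, take the colors $u=125$, $v=34$ and $w=6$.
  Again no line meets all three. The set $\{w\}$ is closed and
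  $\delta(u,v)=1$. Proposition \ref{split} and Theorem \ref{blocks}
  give $\chi_T=(y-1)\big((y-3)(y-2)-1\big)$.
\end{proof}

\subsection{Real roots}

\begin{prop}
  \label{real}
  If a tree of $M$ has a block with at least three colors, then $M$
  has a minor isomorphic to $U_{3,6}$, $P_6$, $Q_6$, $R_6$ or
  $\mathcal W^3$.
\end{prop}
\begin{proof}
  By Proposition \ref{shrink}, one can assume that the tree has three
  colors, forming one block. Then each color has rank at least $2$,
  and the union of any two has rank $3$.

  Choose two non-parallel elements in each color, so that the three
  pairs span distinct lines. This is possible: the colors of rank $2$
  span distinct lines, and a color of rank $3$ offers at least three
  lines to choose from.

  Restrict to these six elements, which gives a simple matroid of rank
  $3$. No line meets three colors or contains two of the pairs. So a
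  line with more than two points consists of one pair and one further
  point, and there are at most three such lines.

  With no such line the matroid is $U_{3,6}$, and with one it is
  $P_6$. With two it is $Q_6$ or $R_6$, according to whether they
  meet. Three such lines on six points must meet pairwise and cannot
  be concurrent, which gives $\mathcal W^3$.
\end{proof}

\subsection{Integer roots}

\begin{prop}
  \label{integer}
  Let $u,v$ be two colors of a tree of $M$. The roots of
  $\chi_{\{u,v\}}$ are real. If they are not both integers, then $M$
  has a minor isomorphic to $N_1$ or $N_2$.
\end{prop}
\begin{proof}
  Put $a=e(u)$, $b=e(v)$ and $\delta=\delta(u,v)$. The discriminant
  $(a-b)^2+4\delta$ is nonnegative. If $\delta=0$, the roots are $a$
  and $b$. If $u\cup v$ lies on a line, then $\delta=(a-1)(b-1)$ and
  the roots are $1$ and $a+b-1$.

  In the remaining case, some line $\ell$ contains non-parallel
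  elements $x_1,x_2\in u$ and non-parallel elements $x_3,x_4\in v$,
  and some $x_5\in u\cup v$ lies outside $\ell$. By symmetry, assume
  that $x_5\in u$.

  Choose a transversal $\tau$ containing $x_1$ and $x_3$. By
  (\ref{basis}), $\ell$ is the intersection of the $H_w$ with
  $w\neq u,v$, so $x_5\notin H_w$ for some such $w$. Put $x_6=\tau_w$
  and $\sigma=\tau\setminus\{x_1,x_3,x_6\}$. Then
  $\sigma\cup\{x_1,x_3,x_5\}$ is a basis. Hence contracting $\sigma$
  does not change the restriction to $\{x_1,\dots,x_5\}$, a subset of
  $\cl\{x_1,x_3,x_5\}$.

  The restriction of $M/\sigma$ to $\{x_1,\dots,x_6\}$ has rank $3$.
  It is simple, because $x_6$ is alone in its color. The elements
  $x_1,\dots,x_4$ are collinear, and $x_5,x_6$ are off their line.
  This minor is $N_2$ if the line through $x_5$ and $x_6$ has a third
  point, and $N_1$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
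  The conditions are necessary by Lemma \ref{seven}, since $y^2-5y+7$
  has no real root and $y^2-5y+5$ has no integer root.

  Conversely, by Proposition \ref{reduction}, every interval under
  consideration is isomorphic to $[E,T]$ for a tree $T$ of a member of
  $\mathcal M$. If the first five matroids are excluded, all blocks of
  $T$ have at most two colors, by Proposition \ref{real}. Theorem
  \ref{blocks} and Proposition \ref{integer} then show that the roots
  are real, and that they are integers if $N_1$ and $N_2$ are also
  excluded.
\end{proof}

The assumption that $\mathcal M$ is minor-closed cannot be dropped.
The non-Fano matroid has seven points, six lines of three points and
no longer line, and it has $\mathcal W^3$ as a restriction. A tree of
it with a single block would have colors of sizes $3,2,2$, hence only
five monochromatic pairs. Each of the six lines needs a pair of its
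own, so there is no such tree. As $\delta$ always vanishes, all
intervals of length three have integer roots. So do the shorter ones,
since $1$ is a root when the length is positive.

\section{Factorization in the Chow ring}

\subsection{Chow rings}

Let $L$ be a loopless matroid of rank $d+1$. Its Chow ring $A(L)$ is
the commutative graded $\mathbb R$-algebra generated by variables
$x_G$, one for each nonempty proper flat, with the following
relations. One has $x_Gx_H=0$ for incomparable $G$ and $H$, and the
class $\alpha=\sum_{G\ni i}x_G$ does not depend on the element $i$.
Put $\beta=\sum_{G\not\ni i}x_G$.

The top degree is $d$. There is a linear form $\deg$, supported in
that degree, with value $1$ on the product along any complete flag. It
satisfies $\deg\alpha^d=1$ \cite{AHK}. We use three further known
facts.

\begin{enumerate}
\item[(C1)] For a nonempty proper flat $G$, there is a morphism of
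  algebras $\varphi:A(L)\to A(L|G)\otimes A(L/G)$ such that
  \[
    \varphi(x_H)=x_H\otimes1\ \ (H\subsetneq G),\quad
    \varphi(x_G)=-\alpha\otimes1-1\otimes\beta,\quad
    \varphi(\alpha)=1\otimes\alpha,
  \]
  and $\deg(x_G\eta)=(\deg\otimes\deg)(\varphi(\eta))$ for all $\eta$
  \cite[Section 2]{BHMPW}.
\item[(C2)] Call $\sum_Gf(G)x_G$ \textit{nef} if $f$ is a submodular
  function on all subsets of the ground set, vanishing on the empty
  set and on the ground set. If $\lambda_1,\dots,\lambda_m$ are nef,
  then $\deg(t_1\lambda_1+\dots+t_m\lambda_m)^d$ is a Lorentzian
  polynomial. For strictly submodular functions this is \cite[Remark
  2.1, Theorems 3.7 and 5.3]{BL}. The general case follows because
  Lorentzian polynomials form a closed set.
\item[(C3)] Lorentzian polynomials have nonnegative coefficients. They
  remain Lorentzian under nonnegative linear substitutions and under
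  taking the multi-affine part. If $\sum_ka_kt^{d-k}s^k$ is
  Lorentzian, then the sequence $a_k/\binom dk$ is log-concave
  \cite[Theorem 2.10, Corollary 3.5, Example 2.26]{BH}.
\end{enumerate}

The next lemma is a variant of a special case of Eur's formula
\cite{Eur}.

\begin{lemma}
  \label{monomial}
  Let $G_1\subsetneq\dots\subsetneq G_s$ be nonempty proper flats of
  $L$, and let $m_1,\dots,m_s$ be positive integers. Put
  $k_i=m_1+\dots+m_i$ and assume that $\rk G_i\geq k_i$ for all $i$.
  Then
  \[
    \deg\big(x_{G_1}^{m_1}\cdots x_{G_s}^{m_s}\alpha^{d-k_s}\big)=
    \begin{cases}
      (-1)^{k_s-s}&\text{if $\rk G_i=k_i$ for all $i$,}\\
      0&\text{otherwise.}
    \end{cases}
  \]
\end{lemma}
\begin{proof}
  We use induction on $s$. For $s=0$, with $k_0=0$, the claim is
  $\deg\alpha^d=1$. For $s>0$, apply (C1) with $G=G_s$. The left-hand
  side is the value of $\deg\otimes\deg$ on
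  \[
    \big(x_{G_1}^{m_1}\cdots x_{G_{s-1}}^{m_{s-1}}\otimes
    \alpha^{d-k_s}\big)(-\alpha\otimes1-1\otimes\beta)^{m_s-1}.
  \]
  Every term has degree at most $k_s-1$ in $A(L|G)$, whose top degree
  is $\rk G-1$. So the value is $0$ if $\rk G>k_s$.

  If $\rk G=k_s$, only $(-\alpha\otimes1)^{m_s-1}$ contributes, and
  $\alpha^{d-k_s}$ has $\deg$ equal to $1$ in $A(L/G)$. There remains
  $(-1)^{m_s-1}$ times the corresponding number for the chain
  $G_1,\dots,G_{s-1}$ in $L|G$.
\end{proof}

\subsection{Linear factors}

Let $T$ be a tree of $M$ with $d$ colors, and let $L$ be the direct
sum of $M$ and a coloop. Every flat of $M$ is a proper flat of $L$.
For $v\in T$, define in $A(L)$
\[
  \gamma_v=\sum_{G\cap v\neq\emptyset}x_G.
\]

\begin{theo}
  \label{chow}
  For every tree $T$ of every loopless matroid, one has
  \[
    \chi_T(y)=\deg\prod_{v\in T}(y\alpha-\gamma_v).
  \]
\end{theo}
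\begin{proof}
  Let $J\subseteq T$ have $k$ elements and put
  $\gamma_J=\prod_{v\in J}\gamma_v$. It suffices to show that
  \begin{equation}
    \label{mixed}
    \deg(\alpha^{d-k}\gamma_J)
    =(-1)^k\sum_{Z\ \mathrm{tight},\ c(Z)=J}\mu(Z).
  \end{equation}
  A term in the expansion of $\gamma_J$ assigns to each $v\in J$ a
  flat meeting $v$. It vanishes unless the assigned flats form a chain
  $G_1\subsetneq\dots\subsetneq G_s$.

  Let $K_i$ be the set of colors assigned to one of $G_1,\dots,G_i$,
  and put $k_i=|K_i|$. The flat $G_i$ meets every color of $K_i$, so
  $\rk G_i\geq k_i$. By Lemma \ref{monomial}, the term contributes
  $(-1)^{k-s}$ if all these inequalities are equalities, and $0$
  otherwise.

  In the case of equality, $G_i$ is spanned by a rainbow set. It is
  therefore a tight flat of $M$, with $c(G_i)=K_i$. Conversely, a
  chain of nonempty tight flats with $c(G_s)=J$ comes from exactly one
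  contributing term, namely the one that assigns to each $v$ the first
  $G_i$ meeting $v$.

  So the left-hand side of (\ref{mixed}) is the sum of $(-1)^{k-s}$
  over these chains. This is the right-hand side, by Philip Hall's
  formula for the M\"obius function \cite[Chapter 3]{EC1}.
\end{proof}

For $J=\{v\}$, formula (\ref{mixed}) gives
$\deg(\alpha^{d-1}\gamma_v)=e(v)$. The exponents are thus the degrees
of the classes that serve as roots.

\subsection{Log-concavity}

\begin{proof}[Proof of Theorem \ref{mainC}]
  By Proposition \ref{reduction}, one can assume that the interval is
  $[E,T]$ for a tree $T$. By Theorem \ref{chow},
  \[
    w_k=\sum_{|J|=k}\deg(\alpha^{d-k}\gamma_J).
  \]
  Fix $v\in T$ and $i\in v$. The class $\alpha$ is nef, because it
  comes from the modular function $Z\mapsto\mathbf 1_{i\in Z}$ with
  its value on the ground set lowered to $0$. The class
  $\beta_v=\gamma_v-\alpha$ is nef, because it comes from the
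  submodular function
  $Z\mapsto\mathbf 1_{Z\cap v\neq\emptyset}-\mathbf 1_{i\in Z}$. Hence
  $\gamma_v$ is nef as well.

  Products of $d$ nef classes have nonnegative $\deg$, by (C2) and
  (C3). Expanding $\gamma_v=\alpha+\beta_v$ therefore gives
  $w_k\geq\binom dk>0$.

  For $n\geq d$, the polynomial
  \[
    \deg\Big((t_1+\dots+t_n)\alpha+\sum_{v\in T}s_v\gamma_v\Big)^d
  \]
  is Lorentzian by (C2). Take its multi-affine part, and then set all
  $t_i=t$ and all $s_v=s$. By (C3), the result
  \[
    d!\sum_{k=0}^d\binom n{d-k}w_k\,t^{d-k}s^k
  \]
  is Lorentzian. So the sequence
  $n^{k-d}\binom n{d-k}w_k/\binom dk$ is log-concave in $k$. As
  $n\to\infty$, it tends to $k!\,w_k/d!$. The log-concavity of this
  limit is the required inequality.

  For the free matroid of rank $d$ one has $w_k=\binom dk$, and
  $w_k^2/(w_{k-1}w_{k+1})$ tends to $1+1/k$ as $d\to\infty$. So the
  constant cannot be increased.
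\end{proof}

Theorem \ref{chow} also gives
$\chi_T(y+1)=\deg\prod_v(y\alpha-\beta_v)$. The same proof, with
$\beta_v$ in place of $\gamma_v$, shows that the coefficients of
$\chi_T(y+1)$ weakly alternate in sign, and that their absolute values
satisfy the inequalities of Theorem \ref{mainC}.

When the roots are real, Newton's inequalities improve the constant by
a further factor $1+1/(d-k)$. We do not know whether this improvement
holds for all matroids.

\end{document}
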